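\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}

\title{A short proof of a logarithmic bound in Roth's theorem\\
via random Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a subset of $\{1,\dots,N\}$
with no non-trivial three-term arithmetic progression has size
$O(N(\log\log N)^2/\log N)$. This implies Schoen's bound
$O(N(\log\log N)^3(\log\log\log N)^5/\log N)$. The only facts from
Fourier analysis that we use are the inversion formula and Parseval's
identity.
\end{abstract}

\section{Introduction}

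A subset $A$ of an abelian group is \emph{progression-free} if
$y-h,\,y,\,y+h\in A$ implies $h=0$. Let $r_3(N)$ be the largest size of a
progression-free subset of $\{1,\dots,N\}$. Schoen \cite{Sch} proved that
\begin{equation}\label{eq:schoen}
r_3(N)\ll \frac{(\log\log N)^3(\log\log\log N)^5}{\log N}\,N .
\end{equation}
We give a simple proof of a slightly stronger statement.

\begin{theorem}\label{thm:main}
Let $G$ be an abelian group of odd order $N\ge3$. Every progression-free
set $A\subseteq G$ satisfies
\[
|A|\ll \frac{(\log\log N)^2}{\log N}\,N ,
\]
with an absolute implied constant.
\end{theorem}

A progression-free subset of $\{1,\dots,N\}$ remains progression-free in
$\Z/(2N+1)\Z$. So $r_3(N)\ll N(\log\log N)^2/\log N$, and
\eqref{eq:schoen} follows.

\paragraph{Previous work.}
Roth \cite{Roth} proved $r_3(N)\ll N/\log\log N$. Heath-Brown \cite{HB},
Szemer\'edi \cite{Sz} and Bourgain \cite{Bo1,Bo2} saved powers of
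$\log N$. Bounds of the form $N(\log\log N)^C/\log N$ were obtained by
Sanders \cite{Sa} with $C=6$, by Bloom \cite{Bl} with $C=4$, and by
Schoen with $C=3+o(1)$. Schoen's proof relies on the Bateman--Katz
structure theorem for additively non-smoothing sets and on the main
results of \cite{Bl}. Bloom and Sisask \cite{BS1} found a simpler
argument based on almost-periodicity, but it gives $C=7$ and so does not
imply \eqref{eq:schoen}.

Much stronger bounds are now known. Bloom and Sisask \cite{BS2} obtained
$N/(\log N)^{1+c}$, and Kelley and Meka \cite{KM} obtained
$N\exp(-c(\log N)^{1/12})$. The exponent $1/12$ was raised to $1/9$ by
Bloom and Sisask \cite{BS4} and to $1/6-o(1)$ by Raghavan \cite{Ra}. A
recent preprint \cite{OAI} announces quasipolynomial bounds for
progressions of every fixed length.

The simplest earlier route to \eqref{eq:schoen} that we know is the
Kelley--Meka argument as presented in \cite{BS3}. It combines high
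moments of convolutions, unbalancing, dependent random choice,
Croot--Sisask almost-periodicity and a local form of Chang's lemma, all
relative to regular Bohr sets.

\paragraph{What is new.}
The contribution of this paper is the proof; the bound is weaker than
those of \cite{BS2,KM}. We use none of the tools just listed and no
information about large spectra. The proof quotes no result of additive
combinatorics, and the increment step has no division into cases. We show
directly that the density $\alpha$ of a progression-free set can be
multiplied by $5/4$ at the cost of $O(1/\alpha)$ new frequencies and a
factor $(\log N)^{-O(1)}$ in the radius. Up to a constant, this is the
number of frequencies that Meshulam's argument \cite{Me} spends in
$\mathbb F_3^n$.

\paragraph{The idea.}
This paragraph is only motivation. Let $A\subseteq G$ be progression-free
of density $\alpha$, and put $F(y)=\E_{t\in G}1_A(y+t)1_A(y-t)$. This
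function is negligible on $A$, so
\[
W=(1-F/2\alpha)^k
\]
is essentially $1$ on $A$. The Fourier coefficients of $F$ have absolute
sum at most $\alpha$. It follows that $W$ is \emph{exactly} an average of
Riesz products with $k$ factors. Each of these is positive, and nearly
constant on the translates of a Bohr set of rank $k$. If $A$ has no
density increment on such translates, it cannot be concentrated where $W$
is large. Hence $W$ is close to $1$ on most of $G$.

On the other hand $WF\le 2\alpha/k$ pointwise, which is much less than
$\alpha^2$ when $k$ is a large multiple of $1/\alpha$. So, in the count
of progressions, we can replace one copy of $1_A$ by a function close to
$1$ and the count stays too small. We then replace a second copy in the
same way, and a union bound gives a contradiction.

\paragraph{Sources of the ideas.}
The density increment strategy is Roth's, and the use of Bohr sets at
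several scales is Bourgain's \cite{Bo1}. Exponential weights in place of
Bohr sets appear in Green \cite{Gr}, following Tao. Riesz products were
used for density increments by Bourgain \cite{Bo2}; see also \cite{Sa0}.
Sampling frequencies in proportion to their Fourier coefficients is used
by Croot, \L aba and Sisask \cite{CLS}. The closest precedent for
Lemma~\ref{lem:riesz} is due to Lee \cite{Lee}, who expanded truncated
exponentials into Riesz products in order to reprove Bloom's lemma on
large spectra. Replacing sparse functions by dense ones, one at a time,
is in the spirit of the densification of Conlon, Fox and Zhao \cite{CFZ}.
Hypothesis \eqref{eq:H} below is a form of the ``spreadness'' of
\cite{KM}.

\section{Bohr weights and the iteration}

We may assume that $N=|G|$ is larger than a suitable absolute constant.
Put $L=\log N$. All implied constants are absolute. Since $N$ is odd, if
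$A\subseteq G$ is progression-free then so is $\{z: y+cz\in A\}$, for
every $y\in G$ and $c\in\{\pm1,2\}$.

A \emph{frequency} is a homomorphism $\gamma:G\to\R/\Z$. Every function
$f$ on $G$ has a unique expansion
$f(y)=\sum_\gamma\wh f(\gamma)e^{2\pi i\gamma(y)}$, and
$\sum_y|f(y)|^2=N\sum_\gamma|\wh f(\gamma)|^2$. We write
$\|\wh f\|_1=\sum_\gamma|\wh f(\gamma)|$.

For a set $\Gamma$ of frequencies and $0<\rho\le1$, define
\[
\|y\|_\Gamma=\max_{\gamma\in\Gamma}\|\gamma(y)\|_{\R/\Z},
\qquad
\mu_{\Gamma,\rho}(y)=\frac1Z\exp\bigl(-\|y\|_\Gamma/\rho\bigr),
\]
where $Z$ is chosen to make $\mu_{\Gamma,\rho}$ a probability measure on
$G$. We set $\|y\|_\emptyset=0$, so $\mu_{\emptyset,\rho}$ is uniform.

\begin{lemma}\label{lem:bohr}
The measure $\mu=\mu_{\Gamma,\rho}$ has the following properties.
\begin{itemize}
\item[(a)] $e^{-\|h\|_\Gamma/\rho}\le\mu(y+h)/\mu(y)\le
e^{\|h\|_\Gamma/\rho}$ for all $y,h\in G$.
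\item[(b)] $\mu\{y:\|y\|_\Gamma>2L\rho\}\le1/N$.
\item[(c)] $\mu(0)\le 3/(\rho^{|\Gamma|}N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the triangle inequality. The term $y=0$ shows that $Z\ge1$,
so the measure in (b) is at most $Ne^{-2L}=1/N$. For (c), by averaging,
some translate of the box $[0,\rho)^\Gamma$ in $(\R/\Z)^\Gamma$ contains
$(\gamma(y))_{\gamma\in\Gamma}$ for at least $\rho^{|\Gamma|}N$ elements
$y$. Subtracting one of them from all of them gives at least
$\rho^{|\Gamma|}N$ elements with $\|y\|_\Gamma\le\rho$. Hence
$1/\mu(0)=Z\ge\rho^{|\Gamma|}N/e$.
\end{proof}

Let $D(\Gamma,\rho)$ be the maximum of $\mu_{\Gamma,\rho}(A)$ over all
progression-free sets $A\subseteq G$.

\begin{proposition}[Density increment]\label{prop:inc}
Suppose that $\alpha=D(\Gamma,\rho)\ge1/L$ and that
\begin{equation}\label{eq:size}
(L^{-4}\rho)^{|\Gamma|}N\ge L^3 .
\end{equation}
Then there are $\Gamma'$ and $\rho'$ with
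\[
|\Gamma'|\le|\Gamma|+\lceil60/\alpha\rceil,\qquad
L^{-12}\rho\le\rho'\le\rho,\qquad
D(\Gamma',\rho')>\tfrac54\alpha .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from
Proposition~\ref{prop:inc}]
We must bound $\alpha_0=D(\emptyset,1)$, and we may assume
$\alpha_0\ge1/L$. Start from $(\emptyset,1)$ and apply the proposition
for as long as \eqref{eq:size} holds. After $j$ steps the value of $D$ is
at least $(5/4)^j\alpha_0$. Since $D\le 1$, there are at most $5\log L$
steps. The final pair $(\Gamma,\rho)$ therefore satisfies
\[
|\Gamma|\le\sum_{j\ge0}\frac{61}{(5/4)^j\alpha_0}=\frac{305}{\alpha_0},
\qquad \rho\ge L^{-60\log L},
\]
and it violates \eqref{eq:size}. Taking logarithms gives
\[
L<3\log L+\frac{305}{\alpha_0}\,(60\log L+4)\log L .
\]
Thus $\alpha_0\ll(\log L)^2/L$.
\end{proof}

\section{Proof of the density increment}

Let $\Gamma,\rho,\alpha$ be as in Proposition~\ref{prop:inc}, and set
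\[
k=\lceil60/\alpha\rceil,\qquad \beta=\tfrac54\alpha,\qquad
\delta=L^{-3},\qquad \rho_i=L^{-4i}\rho,\qquad
\mu_i=\mu_{\Gamma,\rho_i}.
\]
All our error terms will be $O(k\delta)$. They are negligible compared
with $\alpha$, because
\begin{equation}\label{eq:err}
k\le 61L\qquad\text{and so}\qquad k\delta\le61L^{-2}\le61\alpha/L .
\end{equation}
Fix a progression-free set $A$ with $\mu_0(A)=\alpha$. Suppose that the
conclusion of the proposition fails. Then
\begin{equation}\label{eq:H}
\mu_{\Gamma\cup\Lambda,\rho_i}(S)\le\beta
\quad\text{whenever $S$ is progression-free, $|\Lambda|\le k$ and
$0\le i\le3$.}
\end{equation}

From now on $x,t,s$ are independent random elements of $G$ with
\[
x\sim\mu_0,\qquad t\sim\mu_1,\qquad s\sim\mu_2 .
\]
Since $2L\rho_{i+1}=2\delta\rho_i$, Lemma~\ref{lem:bohr}(b) shows that
\begin{equation}\label{eq:small}
\|t\|_\Gamma\le2\delta\rho_0\quad\text{and}\quad
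\|s\|_\Gamma\le2\delta\rho_1
\end{equation}
outside an event of probability at most $2/N\le\delta$. By
Lemma~\ref{lem:bohr}(a), translating $\mu_0$ by a bounded multiple of
such a $t$ or $s$ multiplies it pointwise by $1+O(\delta)$. This gives
the following rule.

\medskip\noindent
\textbf{Shift rule.} \emph{In the expectation of a $[0,1]$-valued
function of $(x,t,s)$, replacing $x$ by $x+ct$ or by $x+cs$, where
$c\in\{\pm1,\pm2\}$, changes the value by $O(\delta)$.}

\subsection{Random Riesz products}

\begin{lemma}\label{lem:riesz}
Let $S\subseteq G$ be progression-free, and let $f:G\to\R$ satisfy
$\|\wh f\|_1\le\frac12$. Then
\[
\E_s\,1_S(s)(1-f(s))^k\le(1+O(\delta))\,\beta\;\E_s(1-f(s))^k .
\]
\end{lemma}

\begin{proof}
Put $a=\|\wh f\|_1$. Since $f$ is real, there are phases $\theta_\gamma$
such that
\[
f(y)=\sum_\gamma|\wh f(\gamma)|\cos2\pi(\gamma(y)+\theta_\gamma).
\]
Choose $\gamma_1,\dots,\gamma_k$ independently, each equal to $\gamma$
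with probability $|\wh f(\gamma)|/a$ (arbitrarily if $a=0$). Form the
Riesz product
\[
R(y)=\prod_{j=1}^k
\bigl(1-a\cos2\pi(\gamma_j(y)+\theta_{\gamma_j})\bigr)>0 .
\]
By independence, the expected value of $R(y)$ is $(1-f(y))^k$ for every
$y$. It therefore suffices to prove, for each fixed choice of
$\gamma_1,\dots,\gamma_k$, that the weight $w(y)=R(y)\mu_2(y)$ satisfies
\[
\sum_y1_S(y)w(y)\le(1+O(\delta))\,\beta\sum_yw(y).
\]

Let $\Lambda=\{\gamma_1,\dots,\gamma_k\}$. The derivative of
$\theta\mapsto\log(1-a\cos2\pi\theta)$ has absolute value at most
$2\pi a/(1-a)\le2\pi$. Also $2\pi k\le L^8\le1/\rho_2$. Together with
Lemma~\ref{lem:bohr}(a), this gives
\[
|\log w(y-h)-\log w(y)|
\le2\pi k\|h\|_\Lambda+\|h\|_\Gamma/\rho_2
\le2\|h\|_{\Gamma\cup\Lambda}/\rho_2
\qquad(y,h\in G).
\]
Now let $h\sim\mu_{\Gamma\cup\Lambda,\rho_3}$. By
Lemma~\ref{lem:bohr}(b), $\|h\|_{\Gamma\cup\Lambda}\le2\delta\rho_2$ with
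probability at least $1-1/N$. Hence
$\E_hw(y-h)\ge(1-1/N)e^{-4\delta}w(y)$ for every $y$, and so
\[
\sum_y1_S(y)w(y)\le(1+O(\delta))\sum_y1_S(y)\,\E_hw(y-h)
=(1+O(\delta))\sum_yw(y)\,\E_h1_S(y+h).
\]
Finally, $\E_h1_S(y+h)\le\beta$ by \eqref{eq:H} applied to $S-y$.
\end{proof}

\subsection{Replacing one copy of $A$}

The next lemma says that if a convolution $F$ is small on $A$, then it is
small against a weight $W$ of large mean.

\begin{lemma}\label{lem:replace}
Let $u,v:G\to[0,1]$, $b\in\{-1,2\}$ and $M>0$. Suppose that
$\E_tu(y+t)\le M$ and $\E_tv(y+bt)\le M$ for all $y\in G$. Put
\[
F(y)=\E_t\,u(y+t)v(y+bt),\qquad
W(y)=\Bigl(1-\frac{F(y)}{2M}\Bigr)^k .
\]
Then $0\le W\le1$, and
\begin{align}
\E_xW(x)F(x)&\le\frac{2M}k,\label{eq:A}\\
\beta\,\E_x(1-W(x))&\le\frac\alpha4+\frac k{2M}\,\E_x1_A(x)F(x)
+O(k\delta).\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
We have $0\le F\le M$, so $0\le W\le1$. The inequality
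$p(1-p)^k\le pe^{-kp}\le1/k$ for $p\in[0,1]$ gives \eqref{eq:A}.

For \eqref{eq:B}, we first approximate $F$ near a given point by a
function to which Lemma~\ref{lem:riesz} applies. Fix $y\in G$, let
$m=2/b\in\{-2,1\}$, and define
\[
U(z)=u(y+z)\sqrt{\mu_1(z)},\qquad V(z)=v(y+bz)\sqrt{\mu_1(z)},
\]
\[
g(r)=\sum_{z\in G}U(z+2r)V(z+mr)
=N\sum_\gamma\wh U(\gamma)\overline{\wh V(\gamma)}\,
e^{2\pi i(2-m)\gamma(r)} .
\]
By Cauchy--Schwarz, Parseval, and the bounds $u^2\le u$ and $v^2\le v$,
\[
\|\wh g\|_1\le N\sum_\gamma|\wh U(\gamma)||\wh V(\gamma)|
\le\Bigl(\sum_zU(z)^2\Bigr)^{1/2}\Bigl(\sum_zV(z)^2\Bigr)^{1/2}\le M .
\]
In particular $0\le g\le M$. Since $bm=2$, we also have
\[
g(s)=\sum_zu(y+2s+z)\,v(y+2s+bz)\sqrt{\mu_1(z+2s)\mu_1(z+ms)} .
\]
When $s$ satisfies \eqref{eq:small}, the square root is
$(1+O(\delta))\mu_1(z)$ by Lemma~\ref{lem:bohr}(a), so
$g(s)=F(y+2s)+O(\delta M)$. The map $p\mapsto(1-p)^k$ is $k$-Lipschitz on
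$[0,1]$. Therefore
\[
\E_s\Bigl|\Bigl(1-\frac{g(s)}{2M}\Bigr)^k-W(y+2s)\Bigr|=O(k\delta).
\]
Lemma~\ref{lem:riesz}, with $f=g/(2M)$ and $S=\{r:y+2r\in A\}$, now gives
\[
\E_s\,1_A(y+2s)W(y+2s)\le\beta\,\E_sW(y+2s)+O(k\delta).
\]
This holds for every $y$. Averaging over $y=x$ and using the shift rule,
we get
\[
\E_x1_A(x)W(x)\le\beta\,\E_xW(x)+O(k\delta).
\]
Since $(1-p)^k\ge1-kp$, the left side is at least
$\alpha-\frac k{2M}\E_x1_A(x)F(x)$. As $\beta-\alpha=\alpha/4$, this
rearranges to \eqref{eq:B}.
\end{proof}

\subsection{Two replacements and a union bound}

By \eqref{eq:H} with $\Lambda=\emptyset$ and $i=1$,
\begin{equation}\label{eq:local}
\E_t1_A(y+ct)\le\beta\qquad\text{for all $y\in G$ and $c\in\{\pm1,2\}$.}
\end{equation}

\paragraph{The middle term.}
Apply Lemma~\ref{lem:replace} with $u=v=1_A$, $b=-1$ and $M=\beta$, which
is allowed by \eqref{eq:local}. Call the resulting functions $F_1$ and
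$W_1$, so that $F_1(y)=\E_t1_A(y+t)1_A(y-t)$. Since $A$ is
progression-free, $F_1(y)=\mu_1(0)$ for every $y\in A$. By
Lemma~\ref{lem:bohr}(c) and \eqref{eq:size}, $\mu_1(0)\le3\delta$. Thus
$\E_x1_A(x)F_1(x)\le3\delta\alpha$, and the lemma gives
\begin{equation}\label{eq:first}
\E_xW_1(x)F_1(x)\le\frac{2\beta}k,\qquad
\beta\,\E_x(1-W_1(x))\le\frac\alpha4+O(k\delta).
\end{equation}

\paragraph{The first term.}
Apply Lemma~\ref{lem:replace} with $u=W_1$, $v=1_A$, $b=2$ and $M=10$,
which is allowed because $u,v\le1$. Call the resulting functions $F_2$
and $W_2$, so that $F_2(y)=\E_tW_1(y+t)1_A(y+2t)$. Shifting $x$ to $x-t$
and using \eqref{eq:first}, we find
\begin{align*}
\E_x1_A(x)F_2(x)
&=\E_{x,t}\,1_A(x-t)W_1(x)1_A(x+t)+O(\delta)\\
&=\E_xW_1(x)F_1(x)+O(\delta)\le\frac{2\beta}k+O(\delta).
\end{align*}
Since $20/k\le\alpha/3$ and $\alpha/4+\beta/10=3\alpha/8$, the lemma
gives
\begin{equation}\label{eq:second}
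\E_xW_2(x)F_2(x)\le\frac\alpha3,\qquad
\beta\,\E_x(1-W_2(x))\le\frac{3\alpha}8+O(k\delta).
\end{equation}

\paragraph{The contradiction.}
For $p,q\in[0,1]$ we have $pq\ge1-(1-p)-(1-q)$. Using this, then the
shift rule, and then \eqref{eq:local}, we obtain
\begin{align*}
\E_xW_2(x)F_2(x)
&=\E_{x,t}\,W_2(x)W_1(x+t)1_A(x+2t)\\
&\ge\E_{x,t}\bigl[1-(1-W_2(x))-(1-W_1(x+t))\bigr]1_A(x+2t)\\
&=\alpha-\E_{x,t}(1-W_2(x))1_A(x+2t)\\
&\qquad-\E_{x,t}(1-W_1(x))1_A(x+t)+O(\delta)\\
&\ge\alpha-\beta\,\E_x(1-W_2(x))-\beta\,\E_x(1-W_1(x))-O(\delta).
\end{align*}
With \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:err}, this yields
\[
\frac\alpha3\ \ge\ \alpha-\frac{3\alpha}8-\frac\alpha4-O(k\delta)
\ \ge\ \frac{3\alpha}8-O\Bigl(\frac\alpha L\Bigr),
\]
which is false for large $N$. This proves Proposition~\ref{prop:inc}, and
with it Theorem~\ref{thm:main}.\qed

\end{document}
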